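\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\T}{\mathcal{T}}

\title{The abelianization of the Johnson filtration\\ beyond degree $2d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a lower bound for the cokernel of any sum of bracket maps in the
rational Johnson image of a surface of large genus.
It shows that the rational abelianization of the $d$-th term of the Johnson
filtration of a once-bordered surface has a nonzero layer in every degree from
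$2d$ to $2.06\,d-2$. So the stopping degree is not $2d+o(d)$, whereas for
automorphisms of free groups it equals $2d+1$.
Furthermore, the bracket of the Johnson images of degrees $m\le n$ is never
surjective if $m^2\ge 34n$, whereas for free groups it is surjective for all
coprime degrees. The bound on cokernels holds for closed surfaces too, with a
smaller constant.
\end{abstract}

\section{Introduction}

\subsection{The Johnson filtration}

Let $\M$ be the mapping class group of an oriented surface of genus $g\ge3$ with
one boundary component. Let $\M(k)$ be the subgroup that acts trivially on the
fundamental group modulo the $(k+1)$-st term of its lower central series.
The first term $\M(1)$ is the Torelli group.

\begin{definition}
The \emph{Johnson image} is the graded Lie algebra $J=\bigoplus_{k\ge1}J_k$ with
$J_k:=(\M(k)/\M(k+1))\otimes\Q$, the bracket being induced by the group
commutator. The corresponding Lie algebra for the closed surface of genus $g$ is
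denoted by $\bar J$.
\end{definition}

For $g\ge 3$ Johnson \cite{Jo} proved $H_1(\M(1);\Q)=J_1$.
For $d\ge2$ two maps out of $H_1(\M(d);\Q)$ are classical. One is Morita's
refinement \cite{Mo} of the Johnson homomorphism, which sees the layers
$J_d,\dots,J_{2d-1}$ of the abelian group $\M(d)/\M(2d)$.
The other is the Casson--Morita homomorphism to $\Q$.
For closed surfaces and $d=2$ these two maps give the whole rational
abelianization in large genus (\cite{DHP}, \cite{MSS2}).
Morita, Sakasai and Suzuki asked whether the same is true for $d\geq3$
\cite[Problem 7.6]{MSS2}.
Before we say what is known about this, we recall the combinatorial model of $J$.

\subsection{Modules of trees}

Let $H$ be the first rational homology of the surface. We write $x\cdot y$ for
the intersection form and fix a symplectic basis $a_1,b_1,\dots,a_g,b_g$ with
$a_i\cdot b_i=1$.

\begin{definition}
A \emph{tree of degree $k$} has $k$ trivalent vertices, each with a cyclic order
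of its edges, and $k+2$ leaves. The space $\h_k$ is spanned by the trees of degree
$k$ with leaves labelled by elements of $H$, modulo multilinearity, antisymmetry
(AS) and the Jacobi relation (IHX). The bracket of $\h=\bigoplus_{k\ge1}\h_k$ is
\[
 [S,S']:=\sum_{e,\,e'}(x_e\cdot x_{e'})\;S\cup_{e,e'}S'.
\]
Here $e$ and $e'$ run over the leaves of $S$ and $S'$, their labels are $x_e$ and
$x_{e'}$, and $S\cup_{e,e'}S'$ is obtained by fusing these two leaves into an edge.
\end{definition}

Let $L$ be the free Lie algebra on $H$ and put $\omega=\sum_i[a_i,b_i]$.
A rooted tree is an element of $L$, and the intersection form identifies
$H\otimes L_{k+1}$ with the derivations of $L$ of degree $k$. Define
$\eta:\h_k\to H\otimes L_{k+1}$ by
$\eta(S)=\sum_e x_e\otimes(S\text{ rooted at }e)$.
This identifies $\h$ with the Lie algebra of derivations of positive degree
that kill $\omega$ (see \cite{GL}). So there is a homomorphism $\kappa$ from $\h$
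to the outer derivations of $L/(\omega)$.

\begin{theorem}[Johnson, Morita, Hain \cite{Ha}]\label{hain}
The Johnson homomorphisms identify $J$ with the subalgebra of $\h$ generated by
$\h_1$, and $\bar J$ with $\kappa(J)$.
\end{theorem}

A \emph{caterpillar} $C(x;y_1\dots y_k;z)$ is a path from a leaf $x$ to a leaf $z$,
with the leaves $y_1,\dots,y_k$ attached in this order on its left side.
We call $x$ and $z$ its \emph{ends}.

\begin{remark}\label{cat}
We use two standard facts about the multilinear part of a free Lie algebra
(see \cite{Re}). First, consider the trees whose leaves are labelled bijectively
by a set of $k+2$ elements. Modulo AS and IHX, the $k!$ caterpillars with two
prescribed ends are a basis. Second, if a leaf $y_i$ of a caterpillar is replaced
by a vertex with two leaves $y,y'$, the result is, up to sign,
$C(x;\dots yy'\dots;z)-C(x;\dots y'y\dots;z)$.
\end{remark}

\subsection{Cokernels of brackets}

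\begin{definition}
A \emph{set of cuts} in degree $k$ is a nonempty set $P$ of integers $m$ with
$1\le m\le k/2$. We put
\[
 B_k(P):=\sum_{m\in P}[J_m,J_{k-m}],\qquad
 w_k(P):=\sum_{m\in P}\frac{k^3}{m^2(k-m)^2},
\]
and call $w_k(P)$ the \emph{weight} of $P$. For $k\ge2d$ let
$Q_{d,k}:=J_k/B_k(\{d,\dots,\lfloor k/2\rfloor\})$.
The \emph{stopping degree} $s(d)$ is the least $k\ge2d$ with $Q_{d,k}=0$.
The same definitions for $\bar J$ give $\bar B_k(P)$, $\bar Q_{d,k}$ and $\bar s(d)$.
\end{definition}

The stopping degree was introduced by Kosuge \cite{Ko}. It governs the
abelianization for the following reason. Let $F^k$ be the image of $\M(k)\otimes\Q$,
that is, the span of the classes of elements of $\M(k)$, in $H_1(\M(d);\Q)$.
This is the kernel of the projection onto $H_1(\M(d)/\M(k);\Q)$.

\begin{theorem}[Kosuge {\cite[Proposition 7.3, Lemma 7.4]{Ko}}]\label{kos}
For $g\ge3$ and $k\ge 2d$ the natural surjection $Q_{d,k}\to F^k/F^{k+1}$ is an
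isomorphism.
\end{theorem}

Kosuge proved $Q_{d,2d}\ne0$ for $d\ge3$ and $g\ge4$. He also answered the question
of Morita, Sakasai and Suzuki negatively at $d=3$. In large genus he obtained
\[
 2d+1\le s(d)\le d^2+2d-1\quad(d\ge3),\qquad
 s(3)=\bar s(3)=8,\quad s(4)=11,\quad s(5)=13.
\]
For automorphism groups of free groups of large rank his answer is complete:
the stopping degree is $2d+1$, and the bracket between the Johnson images of
degrees $m$ and $n$ is surjective if and only if $m$ and $n$ are coprime.

This leaves open whether the three computed values are accidents of low degree,
and whether surfaces behave like free groups when $d$ is large. We know of no
earlier lower bound for general $d$ beyond $2d+1$. The aim of this paper is to
show that surfaces behave differently in both respects.

\section{Results}

For $0\le 2\ell\le k$ we write
\[
 N(k,\ell):=\frac{k!}{2^\ell\,\ell!}.
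\]

\subsection{Sets of cuts of small weight}

\begin{theorem}\label{main}
Let $g\ge k+3$, and let $P$ be a set of cuts in degree $k$ whose elements are all
at least $25$.
\begin{enumerate}
\item If $w_k(P)\le 6/25$, then
$\dim J_k/B_k(P)\ge N(k,\lfloor k/4\rfloor)/52$.
\item If $w_k(P)\le 3/25$, then
$\dim \bar J_k/\bar B_k(P)\ge N(k,\lfloor k/8\rfloor)/52$.
\end{enumerate}
In particular, each of these cokernels has dimension at least $2$.
\end{theorem}

The proof fills Sections \ref{principle} to \ref{just}. We first draw the consequences.

\subsection{The stopping degree}

\begin{theorem}\label{stop}
Let $g\ge3d$. Then $\dim Q_{d,k}\ge2$ for $2d\le k\le 2.06\,d-2$, and
$\dim\bar Q_{d,k}\ge2$ for $2d\le k\le2.03\,d-2$. Hence
\[
 s(d)>2.06\,d-2\qquad\text{and}\qquad \bar s(d)>2.03\,d-2 .
\]
\end{theorem}

\begin{proof}
Both ranges are empty unless $d\ge34$, and in both of them $k+3\le3d\le g$.
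The set $P=\{d,\dots,\lfloor k/2\rfloor\}$ has at most $(k-2d+2)/2$ elements.
Write $k=(2+\epsilon)d$ with $0\le\epsilon\le1$. Each term of $w_k(P)$ is at most
\[
 \frac{k^3}{d^2(k-d)^2}=\frac1d\cdot\frac{(2+\epsilon)^3}{(1+\epsilon)^2}\le\frac8d,
\]
because the function of $\epsilon$ is decreasing on $[0,1]$. Therefore
$w_k(P)\le4(k-2d+2)/d$. This is at most $6/25$ in the first range and at most
$3/25$ in the second, so Theorem \ref{main} applies.
\end{proof}

\begin{corollary}
Let $g\ge3d$ and $2d\le k\le2.06\,d-2$.
\begin{enumerate}
\item The projection $H_1(\M(d);\Q)\to H_1(\M(d)/\M(k);\Q)$ is not injective on
the kernel of the Casson--Morita homomorphism.
\item If $\mathfrak a$ is the augmentation ideal of the rational group ring of the
Torelli group, acting by conjugation, then $\mathfrak a^{k-d}H_1(\M(d);\Q)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems \ref{kos} and \ref{stop} we have $\dim F^k/F^{k+1}\ge2$. So $F^k$ meets
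the kernel of any linear form nontrivially, which proves the first statement.

For the second, let $x\in\M(d)$ and $\gamma_1,\dots,\gamma_{k-d}\in\M(1)$.
Then $(\gamma_1-1)\cdots(\gamma_{k-d}-1)[x]$ is the class of the iterated
commutator $[\gamma_1,[\dots,[\gamma_{k-d},x]]]$. These commutators span $J_k$,
since $J$ is generated in degree one. So their classes span $F^k/F^{k+1}$.
\end{proof}

\subsection{A single bracket}

\begin{corollary}
Let $m\le n$ and $g\ge m+n+3$. If $m^2\ge34n$, then $[J_m,J_n]\ne J_{m+n}$.
If $m^2\ge67n$, then $[\bar J_m,\bar J_n]\ne\bar J_{m+n}$.
\end{corollary}

\begin{proof}
We have $m\ge34$ and $w_{m+n}(\{m\})\le 8n/m^2$. Moreover $8/34<6/25$ and
$8/67<3/25$.
\end{proof}

\begin{remark}
Among the pairs $m\le n\le x$, only $O(x^{3/2})$ can therefore have a bracket that
is surjective in large genus. For free groups the proportion of such pairs tends
to $6/\pi^2$.

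The corollary also shows that $[\M(m),\M(n)]$ has infinite index in $\M(m+n)$ when
$m^2\ge34n$. The same holds for the lower central series of the Torelli group,
because its $k$-th term lies in $\M(k)$ and spans $J_k$.
\end{remark}

\section{The principle behind the count}\label{principle}

Comparing $\dim J_k$ with $\dim J_m\cdot\dim J_n$ gives nothing in large genus.
Both are polynomials in $g$, but the first has degree $k+2$ and the second has
degree $k+4$. We therefore map everything into a smaller space before we count.

\begin{definition}\label{test}
Let $T$ be a vector space of finite dimension $N$. A linear map $\pi:\h_k\to T$ is
a \emph{test of type $(\alpha,\beta,\gamma)$} if the following conditions hold:
\begin{enumerate}
\item $\dim\pi(J_k)\ge\alpha N$;
\item $\dim\pi([\h_m,\h_n])\le\beta N\,k^3/(m^2n^2)$ whenever $m+n=k$ and $25\le m\le n$;
\item $\dim\pi(\h_k\cap\ker\kappa)\le\gamma N$.
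\end{enumerate}
\end{definition}

\begin{proposition}\label{count}
Suppose that there is a test of type $(\alpha,\beta,\gamma)$, and let $P$ be a set
of cuts whose elements are at least $25$. Then
\[
 \dim J_k/B_k(P)\ge(\alpha-\beta w_k(P))N,\qquad
 \dim\bar J_k/\bar B_k(P)\ge(\alpha-\gamma-\beta w_k(P))N .
\]
\end{proposition}

\begin{proof}
The space $J_k/B_k(P)$ surjects onto $\pi(J_k)/\pi(B_k(P))$. By Theorem \ref{hain},
$\bar J_k/\bar B_k(P)$ is the quotient of $J_k$ by $B_k(P)+(J_k\cap\ker\kappa)$.
So it surjects onto the quotient of $\pi(J_k)$ by the image of this sum.
Now subtract dimensions.
\end{proof}

\section{Trees with chords}\label{chords}

\subsection{The contraction map}

Let $F\subset\{1,\dots,g\}$ be a set with $1,2\in F$ and $|F|=k+2-2\ell$, where
$\ell\ge0$.

\begin{definition}
An \emph{$F$-marking} of a tree of degree $k$ assigns the elements of $F$ to
distinct leaves and joins the other leaves in pairs by $\ell$ oriented
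\emph{chords}. The space $\T_k(F)$ is spanned by the $F$-marked trees of degree $k$,
modulo AS, IHX and the rule that reversing a chord changes the sign.
Chords are not edges, so IHX is never applied along a chord.
\end{definition}

Let $S$ be a tree with labels $x_e\in H$. The \emph{coefficient} of an $F$-marking
$\mu$ of $S$ is the product $c(\mu)$ of the following numbers:
\[
 x_e\cdot b_i\ \text{ for each leaf $e$ marked $i$},\qquad
 x_e\cdot x_{e'}\ \text{ for each chord from $e$ to $e'$}.
\]
The product $c(\mu)\,(S,\mu)$ does not depend on the orientations of the chords.

\begin{definition}
The \emph{contraction map} $\pi_F:\h_k\to\T_k(F)$ is
$\pi_F(S):=\sum_\mu c(\mu)\,(S,\mu)$, where the sum runs over the $F$-markings up to
the orientation of the chords.
\end{definition}

This map is well defined, since it is multilinear in the labels and leaves the
underlying tree untouched. Contractions of this kind occur in the trace maps of
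Enomoto and Satoh \cite{ES} and of Conant, Kassabov and Vogtmann \cite{CKV}.
Those traces are built to detect the cokernel of $J\to\h$. We need instead a map
under which the image of $J$ stays large.

\subsection{Words}

A \emph{word} is an $F$-marked caterpillar with ends $1$ and $2$, whose chords
point away from the end $1$. We write it as a sequence of $k$ \emph{letters}.
Each letter is either an element of $F\setminus\{1,2\}$, which we call a
\emph{mark}, or the end of a chord.

\begin{lemma}\label{words}
The words are a basis of $\T_k(F)$, and $\dim\T_k(F)=N(k,\ell)$.
Exactly $(1-2\ell/k)N(k,\ell)$ words begin with a mark.
\end{lemma}

\begin{proof}
Number the chords. Then all leaves have distinct names, and by Remark \ref{cat} the
$k!$ caterpillars with ends $1,2$ are a basis. The space $\T_k(F)$ is the space of
coinvariants for the group of order $2^\ell\ell!$ that renumbers the chords and
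reverses them with a sign. Up to sign, this group permutes the basis freely, and
its orbits are the words. Of the $k$ possible first letters, $k-2\ell$ are marks.
\end{proof}

We will eliminate words by a move that replaces a word by a combination of smaller
ones. This way of bounding a space of diagrams modulo IHX, by encoding
caterpillars as permutations and reducing them, was used by Kneissler \cite{Kn} for
Vassiliev invariants. Moves of chord ends were used in \cite{MSS1} to compute
abelianizations of Lie algebras of derivations.

\subsection{Pairs of trees}

For $m+n=k$ let $\T_{m,n}(F)$ be spanned by the ordered pairs of trees of degrees
$m$ and $n$ with an $F$-marking of their $k+4$ leaves, modulo the same relations.
Such a marking has $\ell+1$ chords. The rule for coefficients gives a map
$\pi_F:\h_m\otimes\h_n\to\T_{m,n}(F)$.

Define $\partial:\T_{m,n}(F)\to\T_k(F)$ as follows. Sum over the chords that join
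the two trees; orient the chosen chord from the first tree to the second, and fuse
its two leaves into an edge.

\begin{lemma}\label{bracket}
For $x\in\h_m$ and $y\in\h_n$ we have $\pi_F([x,y])=\partial\,\pi_F(x\otimes y)$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be trees. Both sides are sums over a leaf $e$ of $x$, a leaf $e'$ of
$y$ and an $F$-marking $\mu$ of the remaining leaves. On both sides the term is
$(x_e\cdot x_{e'})\,c(\mu)\,(x\cup_{e,e'}y,\mu)$.
\end{proof}

\section{Justification of the test}\label{just}

\begin{theorem}\label{istest}
Let $g\ge k+3$ and $1\le\ell\le k/4$, and let $F=\{1,\dots,k+2-2\ell\}$. Then
$\pi_F$ is a test with $N=N(k,\ell)$, of type
\[
 \alpha=1-\frac{2\ell}{k},\qquad
 \beta=1.001\cdot\frac{k+1}{2\ell+2},\qquad
 \gamma=\frac{2\ell}{k}.
\]
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
We have $k\ge50$. For $\ell=\lfloor k/4\rfloor$ we get $\alpha\ge1/2$ and
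$\beta\le2.002$. For $\ell=\lfloor k/8\rfloor$ we get $\alpha-\gamma\ge1/2$ and
$\beta\le4.004$. In both cases of Theorem \ref{main}, Proposition \ref{count} gives
a lower bound of $(0.5-0.48048)N>N/52$. Finally $N\ge(k-2\ell)!\ge25!$.
\end{proof}

It remains to check the three conditions of Definition \ref{test}.

\subsection{The first condition}

For $I\subset\{1,\dots,g\}$ let $H[I]$ be the span of the $a_i,b_i$ with $i\in I$.
Let $J[I]\subset J$ be the subalgebra generated by the trees of degree one with
labels in $H[I]$. Its elements are combinations of trees with labels in $H[I]$.

\begin{lemma}\label{base}
Let $F$ be a proper subset of $I$. A caterpillar of positive degree whose leaves
are labelled bijectively by the $a_i$, $i\in F$, lies in $J[I]$.
\end{lemma}

\begin{proof}
In degree one this holds by definition. In degree $k\ge2$ choose
$j\in I\setminus F$. Then
\[
 C(x;y_1\dots y_k;z)=\pm\,[\,C(x;y_1\dots y_{k-1};a_j),\;C(b_j;y_k;z)\,],
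\]
because $a_j$ and $b_j$ are the only two labels that pair nontrivially. The first
caterpillar on the right lies in $J[I]$ by induction.
\end{proof}

Let $Z_k(F)\subset\T_k(F)$ be the span of the words that begin with the end of a
chord.

\begin{proposition}\label{slide}
Let $\{1,2\}\subset F\subset I$ with $|F|=k+2-2\ell$, $\ell\ge0$ and $|I|\ge k+3$.
Then
\[
 \pi_F(J_k[I])+Z_k(F)=\T_k(F).
\]
\end{proposition}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ every word is the image of a caterpillar
as in Lemma \ref{base}. So let $\ell\ge1$, and call the left side $U$.

\emph{Step 1: closing a chord.}
Choose distinct $p,q\in I\setminus F$. This is possible since
$|I\setminus F|\ge2\ell+1$. For $c\in F\setminus\{1,2\}$ put
\[
 F':=(F\setminus\{c\})\cup\{p,q\},\qquad I':=I\setminus\{c\},\qquad
 t:=C(b_p;a_c;b_q).
\]
The elements of $\T_{k-1}(F')$ have $\ell-1$ chords. Moreover $F'\subset I'$ and
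$|I'|\ge(k-1)+3$, so the induction hypothesis applies to $F'$ and $I'$.

Let $x\in J_{k-1}[I']$, and consider a marking with nonzero coefficient in
$\pi_F(t\otimes x)$. No label of $x$ pairs with $b_c$. So the mark $c$ sits on the
leaf $a_c$ of $t$. The leaves $b_p$ and $b_q$ of $t$ can neither carry a mark nor be
joined to each other, because any two of the $b_i$ have intersection number zero.
So they are joined to two leaves of $x$. Up to a fixed sign, these two chords
contribute the same factor as marking those leaves of $x$ with $p$ and $q$.

Thus $\pi_F(t\otimes x)$ is obtained from $\pi_{F'}(x)$ by joining the leaves $p$ and
$q$ to a tree of degree one that carries the mark $c$. By Lemma \ref{bracket},
\begin{equation}\label{sigma}
 \pi_F([t,x])=\sigma_c(\pi_{F'}(x))
\end{equation}
for a linear map $\sigma_c:\T_{k-1}(F')\to\T_k(F)$ with two terms. One term turns
the chord at $p$ into an edge, and the other does so at $q$. By Remark \ref{cat},
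$\sigma_c$ acts on a word in which $p$ precedes $q$ by
\begin{equation}\label{move}
\begin{split}
 \sigma_c(u\,p\,u'\,q\,u'')={}&\pm(u\,c*u'*u''\;-\;u*c\,u'*u'')\\
 &\pm(u*u'\,c*u''\;-\;u*u'*c\,u''),
\end{split}
\end{equation}
where the two stars in each term are the ends of a new chord. If $q$ precedes $p$,
the formula has the same form.

\emph{Step 2: the image of $\sigma_c$ lies in $U$.}
If a word begins with the end of a chord, then $u$ is nonempty in \eqref{move}, and
all four terms begin with that letter. Hence $\sigma_c(Z_{k-1}(F'))\subset Z_k(F)$.
By \eqref{sigma}, $\sigma_c$ maps $\pi_{F'}(J_{k-1}[I'])$ into $\pi_F(J_k[I])$.
By induction these two subspaces together span $\T_{k-1}(F')$.

\emph{Step 3: reduction.}
For a word $v$ let $i(v)$ be the position of the first letter that is the end of a
chord. We show $v\in U$ by induction on $i(v)$. If $i(v)=1$, then $v\in Z_k(F)$.

Otherwise write $v=u\,c*u'*u''$. Here the first star is at position $i(v)$, the
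second star is the other end of its chord, and $u\,c$ consists of marks. Then $v$ is
the first term of \eqref{move}. In each of the other three terms the first end of
a chord is at position $i(v)-1$, so these terms lie in $U$. The left side of
\eqref{move} lies in $U$ by Step 2. Hence $v\in U$.
\end{proof}

Take $I=\{1,\dots,g\}$. By Proposition \ref{slide}, $\pi_F(J_k)$ surjects onto
$\T_k(F)/Z_k(F)$. By Lemma \ref{words} this quotient has dimension
$(1-2\ell/k)N(k,\ell)$. This is the first condition.

\subsection{The second condition}

By Lemma \ref{bracket}, $\pi_F([\h_m,\h_n])$ lies in the image of $\partial$. So the
following estimate suffices.

\begin{proposition}
Let $m+n=k$, $25\le m\le n$ and $\ell\le k/4$. Then
\[
 \dim\T_{m,n}(F)\le1.001\cdot\frac{k+1}{2\ell+2}\cdot\frac{k^3}{m^2n^2}\cdot N(k,\ell).
\]
\end{proposition}

\begin{proof}
Number the $\ell+1$ chords. Let $X$ be the set of the $k+4$ resulting names of
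leaves: the elements of $F$ and the $2\ell+2$ ends of chords. The group $G$ of order
$2^{\ell+1}(\ell+1)!$ that renumbers and reverses the chords acts on $X$ and fixes $F$.

Cut a linear ordering of $X$ after its first $m+2$ elements. The two parts describe
two caterpillars, and so an element of $\T_{m,n}(F)$. The group $G$ acts freely on
the orderings, and orderings in one orbit give the same element up to sign.

Call a subset of $X$ \emph{poor} if it contains at most one element of $F$. Call an
ordering \emph{normal} if each of its two parts is either poor, or begins with its
smallest and ends with its second smallest element of $F$. The action of $G$
preserves normality. By Remark \ref{cat} the normal orderings span $\T_{m,n}(F)$.
So $\dim\T_{m,n}(F)$ is at most the number of normal orderings divided by $|G|$.

Let $Y\subset X$ be the set of elements of the first part. Since $|F|\ge3$, the
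sets $Y$ and $X\setminus Y$ are not both poor. If neither is poor, there are
$m!\,n!$ normal orderings with this $Y$. If $Y$ is poor, there are at most
$(m+2)^2\,m!\,n!$. If $X\setminus Y$ is poor, there are at most $(n+2)^2\,m!\,n!$.

The ends of chords make up a fraction $(2\ell+2)/(k+4)\le1/2$ of $X$. In a poor set
of size $m+2$, some $m+1$ elements are all ends of chords. So the proportion of
poor sets among the subsets of size $m+2$ is at most $(m+2)2^{-m-1}$, and similarly
for size $n+2$. The function $(r+2)^3\,2^{-r-1}$ is decreasing for $r\ge25$, and it
is less than $0.0003$ at $r=25$. Therefore the number of normal orderings is at most
\[
 1.001\binom{k+4}{m+2}m!\,n!=1.001\cdot\frac{(k+4)!}{(m+1)(m+2)(n+1)(n+2)} .
\]
Dividing by $|G|=(2\ell+2)\,2^\ell\ell!$ we obtain
\[
 \dim\T_{m,n}(F)\le1.001\cdot\frac{k+1}{2\ell+2}\cdot
 \frac{(k+2)(k+3)(k+4)}{(m+1)(m+2)(n+1)(n+2)}\cdot N(k,\ell).
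\]
The second fraction is at most $k^3/(m^2n^2)$. Indeed, $2m\le k$ and $n\le k$ give
\[
 \frac{k+2}{k}\le\frac{m+1}{m},\qquad
 \frac{k+4}{k}\le\frac{m+2}{m},\qquad
 \frac{k+3}{k}\le\frac{(n+1)(n+2)}{n^2}.\qedhere
\]
\end{proof}

\subsection{The third condition}

An element $u\in L_k$ is a combination of rooted trees with $k$ labelled leaves.
Let $\Omega(u)\in\h_k$ be obtained by replacing the root by a vertex with two leaves
$a_i,b_i$ and summing over $i$.

\begin{lemma}\label{kernel}
$\h_k\cap\ker\kappa\subset\Omega(L_k)$.
\end{lemma}

\begin{proof}
Let $\rho:H\otimes L_{k+1}\to\h_k$ write the first factor on the root of the second.
Then $\rho\eta$ is multiplication by $k+2$.

Suppose $\kappa(x)=0$. Then $\eta(x)$ is the sum of an element of
$H\otimes(\omega)_{k+1}$ and an inner derivation. An inner derivation has the form
$\sum_i(a_i\otimes[b_i,u]-b_i\otimes[a_i,u])$ with $u\in L_k$, and $\rho$ maps it to
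$\pm2\,\Omega(u)$. The ideal $(\omega)$ is spanned by brackets that contain $\omega$
as a subbracket. So $\rho$ also maps $H\otimes(\omega)_{k+1}$ into $\Omega(L_k)$.
Hence $(k+2)x\in\Omega(L_k)$.
\end{proof}

\begin{lemma}\label{omega}
$\dim\pi_F(\Omega(L_k))\le\dfrac{2\ell}{k}\,N(k,\ell)$.
\end{lemma}

\begin{proof}
Let $R$ be spanned by the rooted trees of degree $k-1$ with an $F$-marking of the
$k$ leaves other than the root, modulo the usual relations. These markings have
$\ell-1$ chords. Treat the root as one more mark. The proof of Lemma \ref{words}
then gives
\[
 \dim R=N(k-1,\ell-1)=\frac{2\ell}{k}\,N(k,\ell).
\]
The rule for coefficients defines a map $\pi_F:L_k\to R$. It suffices to show that
$\pi_F(\Omega(u))$ is a linear function of $\pi_F(u)$.

Sort the markings of $\Omega(u)$ according to what happens at the two new leaves.
By AS we may combine two markings that differ by an exchange of these leaves.
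Then we sum over $i$, using
\[
 \sum_i\bigl((x\cdot a_i)(y\cdot b_i)-(x\cdot b_i)(y\cdot a_i)\bigr)=x\cdot y .
\]
There are four cases.
\begin{itemize}
\item The new leaves are joined to each other. They contribute the factor $g$, and
the rest of the marking is an $F$-marking of $u$.
\item They are joined to leaves $e,e'$ of $u$. They contribute $\pm x_e\cdot x_{e'}$,
as a chord from $e$ to $e'$ would.
\item One is marked $j$ and the other is joined to a leaf $e$ of $u$. They
contribute $\pm x_e\cdot b_j$, as the mark $j$ on $e$ would.
\item They are marked $j$ and $j'$. They contribute $\pm b_j\cdot b_{j'}=0$.
\end{itemize}
So $\pi_F(\Omega(u))$ arises from $\pi_F(u)$ by putting two leaves at the root and
summing, with fixed coefficients, over three kinds of modification: joining the new
leaves by a chord, passing an existing chord through them, or passing an existing
mark through them. These operations involve only the leaves, so they define a
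linear map $R\to\T_k(F)$.
\end{proof}

Lemmas \ref{kernel} and \ref{omega} give the third condition. This completes the
proofs of Theorems \ref{istest} and \ref{main}.

\section{Remarks on the constants}

\subsection{Where the gain comes from}

A single cut near the middle has weight about $16/k$. So it supplies only a
fraction of order $1/k$ of the relations that would be needed to kill $\T_k(F)$,
and the number of cuts has to be proportional to $k$. This works because the number
$\ell$ of chords is itself proportional to $k$. For bounded $\ell$ the number
$\beta$ grows linearly in $k$, and the count rules out only a bounded number of
cuts.

The other ingredient is that the Johnson image still fills a fixed proportion of
$\T_k(F)$ when $\ell$ is this large. The stable character of the Torelli Lie algebra
is known (\cite{GG}, \cite{KR}), and a better value of $\alpha$ can probably be
extracted from it. Proposition \ref{slide} needs none of that theory.

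\subsection{What remains open}

We have not determined the growth rate of $s(d)$, and the constants $2.06$ and
$2.03$ are not meant to be optimal. For large $k$ the weight of
$\{d,\dots,\lfloor k/2\rfloor\}$ is close to
\[
 \int_{d/k}^{1/2}\frac{dx}{x^2(1-x)^2},
\]
which equals $1$ at $k/d\approx2.28$. So even the ideal values $\alpha=\beta=1$
would not carry this count further than that. The computed ratios $s(d)/d$ for
$d=3,4,5$ are all at least $2.6$. If this persists, it must have a cause that our
count does not see.

\end{document}
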